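\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\a{\alpha}
\def\e{\epsilon}
\def\t{\tau}
\def\D{\Delta}
\def\Om{\Omega}
\def\i{^{-1}}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\co{\mathcal O}
\def\fH{\mathfrak H}
\def\tW{\tilde W}
\newcommand{\tsim}{\mathrel{\tilde\sim}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[Minimal length elements via averaging]{Minimal length elements in extended affine Weyl groups via averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every element of an extended affine Weyl group can be brought to minimal length in its conjugacy class by cyclic shifts, and that conjugate elements of minimal length are strongly conjugate. The proof uses only the spectral theorem and the basic geometry of alcoves. It is the same for all types. The corresponding theorem for finite Coxeter groups is not assumed, and is obtained at the same time.
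\end{abstract}

\maketitle

\section*{Introduction}

\subsection{}\label{start} Let $\tW$ be an extended affine Weyl group, $\co$ a conjugacy class of $\tW$, and $\co_{\min}$ the set of shortest elements of $\co$. This note gives a short and self-contained proof of the following two statements.

(1) From any element of $\co$ one can reach $\co_{\min}$ by a sequence of conjugations by simple reflections, none of which increases the length.

(2) All elements of $\co_{\min}$ are strongly conjugate to one another (see \S\ref{to} for the definition).

For integral classes in the classical types, this is the main theorem of He's paper \cite[Theorem 6.2]{He10}. We need no restriction on the type or on the class. Twisted classes and finite Coxeter groups are also included. See Theorem \ref{main}.

\subsection{} The subject began with finite groups. Geck and Pfeiffer \cite{GP93} proved (1) and (2) for finite Weyl groups, and used them to define character tables of Hecke algebras. Twisted classes were treated in \cite{GKP} and \cite{He07}. These proofs go case by case, as does the proof in \cite{He10}, which computes with signed permutations and double partitions.

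Uniform proofs are due to He and Nie. For finite Coxeter groups \cite{HN12}, they follow the gradient flow of $v \mapsto \|wv-v\|^2$ towards an eigenspace of $w$, establish a length formula for the chambers next to that eigenspace, and finish by induction on the order of the group. For affine Weyl groups \cite{HN14}, a second flow and a second length formula reduce the problem to the partial conjugation theorem of \cite{He07}, and through it to the twisted finite case. Marquis \cite{Ma21} extended the result to all Coxeter groups by means of the CAT(0) geometry of the Davis complex. This gives a shorter treatment of affine Coxeter groups, but it also takes the twisted finite case as an input.

\subsection{} Here is the idea of our proof. The conjugates of $w$ under the affine Weyl group are the elements $w_A$ indexed by the alcoves $A$. Suppose that cyclic shifts cannot shorten $w_A$. Then sliding a point $v \in A$ towards $wv$ or $w\i v$ changes $w_A$ only by cyclic shifts. Two such slides make up the averaging operator
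$$T v=\tfrac{1}{9}(2 w\i v+5 v+2 w v).$$
For a suitable origin, $T$ is linear and symmetric, with eigenvalues in $(0,1]$. So for generic $v$ the points $T^n v$ eventually stay in one alcove, which we call a {\it limit chamber}.

A limit chamber is specified by choosing, independently for each eigenvalue, a region of a certain hyperplane arrangement. We show that moving one of these regions across one wall changes $w_A$ by a strong conjugation. Thus all limit chambers give strongly conjugate elements, and (1) and (2) follow together.

In this way no flow, length formula, partial conjugation or induction on the group is needed, and the finite case is no longer a separate theorem.

\subsection{} Several ingredients come from earlier work. The elements $w_A$, the eigenspaces of $w+w\i$, and the idea of crossing walls inside an eigenspace are those of \cite{HN12} and \cite{HN14}. The operator $T$ is a discrete step of the gradient flow used there. For a finite group, our limit chambers are essentially the chambers ``in good position'' of \cite[\S 5]{HN12} for increasing angles; see also \cite[\S 2]{Mal}. Lemma \ref{shift}, and the use of points on the segment $[v, wv]$ to produce cyclic shifts, are taken from Marquis \cite[\S 3]{Ma14}, \cite[\S\S 4--5]{Ma21}.

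Our contribution is to pass to the limit in all the eigenspaces at once, and to compare the limit chambers directly by one argument that works for every eigenvalue (Proposition \ref{cross}). This replaces the length formulas and the reduction to smaller groups.

\subsection{} Section 1 fixes the setting, and section 2 translates the two kinds of conjugation into statements about chambers. In section 3 we construct and compare the limit chambers. The main theorem is deduced in section 4. Section 5, which is not needed for the main theorem, derives the reduction to good elements.

\section{Notations}

\subsection{}\label{setup} Let $V$ be a finite-dimensional Euclidean space and $W$ a discrete group of affine isometries of $V$ generated by reflections. Let $\fH$ be the set of its reflecting hyperplanes, and write $s_H$ for the reflection in $H \in \fH$. The set $\fH$ is locally finite, and hence countable. A {\it chamber} is a connected component of $V-\bigcup_{H \in \fH} H$. For chambers $A, B$, let $\fH(A, B)$ be the set of hyperplanes in $\fH$ that separate them, and put $d(A, B)=\sharp \fH(A, B)$. Then $d$ is a metric.

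Fix a chamber $\D$, and let $S$ be the set of reflections in its walls. We use the following standard facts (see \cite[Ch.~V, \S 3]{Bo} or \cite[Ch.~1 and 4]{Hu}): $(W, S)$ is a Coxeter system, $W$ acts simply transitively on the chambers, and the length of $x \in W$ is $d(\D, x\D)$.

Let $\tW$ be any group of affine isometries of $V$ that contains $W$ and preserves $\fH$. Then $\tW=W \rtimes \Om$, where $\Om$ is the stabilizer of $\D$. For $w \in \tW$ put $l(w)=d(\D, w\D)$. Thus $l(w\i)=l(w)$, and multiplication by an element of $\Om$ on either side preserves $l$.

\subsection{}\label{ex} Let $\Phi$ be a reduced root system, not necessarily spanning $V$. Take for $\fH$ the hyperplanes $\langle v, \beta\rangle=k$, where $\beta \in \Phi$ and $k \in \ZZ$, and for $\D$ the set defined by $0<\langle v, \beta\rangle<1$ for all $\beta \in \Phi^+$. Then $W$ is the affine Weyl group, the chambers are the alcoves, and $l$ is the length function of Iwahori and Matsumoto \cite{IM} on the extended affine Weyl group.

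In particular, \S\ref{setup} covers the four groups of \cite[\S 2.2]{He10}, with the simple reflections and length functions used there. These are $\ZZ^n \rtimes S_n$, $\tW(B_n)$, $\tW(C_n)$ and $\tW(D_n) \rtimes \langle \iota \rangle$. They act on $V=\RR^n$, with $\iota$ changing the sign of the last coordinate. It also covers finite Coxeter groups and affine Weyl groups extended by any group of diagram automorphisms.

\subsection{}\label{to} A {\it cyclic shift} replaces $w \in \tW$ by $sws$, where $s \in S$ and $l(sws) \le l(w)$. The notation $w \to w'$ means that $w'$ is obtained from $w$ by finitely many cyclic shifts. If in addition $l(w)=l(w')$, then the steps can be reversed, and we write $w \approx w'$.

We say that $w$ is {\it terminal} if $w \to w'$ implies $l(w')=l(w)$. In that case each such $w'$ is terminal too. An element of minimal length in its conjugacy class is terminal. For every $w$ there is a terminal $w'$ with $w \to w'$: take $w'$ as short as possible.

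Let $x \in \tW$. Passing from $w$ to $w'=x w x\i$ is an {\it elementary strong conjugation} if $l(w')=l(w)$ and at least one of $xw$, $wx\i$ has length $l(x)+l(w)$. This relation is symmetric, as one sees by using $x\i$. Two elements joined by a chain of such steps are {\it strongly conjugate}, written $w \tsim w'$. If all the conjugating elements can be taken in $W$, we write $w \sim w'$. We recall why

(1) $w \approx w'$ implies $w \sim w'$.

Let $s=s_H \in S$ with $l(sws)=l(w)$. If $sw$ or $ws$ is longer than $w$, take $x=s$. Otherwise $l(sw)<l(w)$ and $l(sws)>l(ws)$, so $H$ separates $\D$ from $w\D$ but not from $ws\D$. The only hyperplane separating $w\D$ from $ws\D$ is $wH$. Hence $wH=H$ and $sws=w$.

\section{Chambers and conjugation}

\subsection{} In this section and the next, $w \in \tW$ is fixed. For a chamber $A$, let $x_A$ be the element of $W$ with $A=x_A \D$, and put $w_A=x_A\i w x_A$. These elements exhaust the $W$-conjugacy class of $w$, and
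$$l(w_A)=d(A, wA)=d(A, w\i A).$$

We say that a chamber $B$ lies {\it between} $A$ and $A'$ if
$$d(A, A')=d(A, B)+d(B, A').$$
Equivalently, no hyperplane of $\fH$ separates $B$ from both $A$ and $A'$. This is the case if $B$ meets a segment joining a point of $A$ to a point of $A'$.

\begin{lem}\label{shift}
Suppose that $w_A$ is terminal and that $B$ lies between $A$ and $w^\e A$, where $\e=\pm 1$. Then $w_A \approx w_B$.
\end{lem}

We use induction on $d(A, B)$, the case $A=B$ being trivial. Let $s$ be the first letter of a reduced expression of $x_A\i x_B$, and put $A'=x_A s \D$. Then $w_{A'}=s w_A s$, $d(A, A')=1$ and $d(A', B)=d(A, B)-1$. Therefore
\begin{align*}
l(w_{A'})=d(A', w^\e A') &\le d(A', B)+d(B, w^\e A') \\
&\le \bigl(d(A, B)-1\bigr)+\bigl(d(B, w^\e A)+1\bigr)=l(w_A).
\end{align*}
So $w_A \to w_{A'}$. As $w_A$ is terminal, $w_A \approx w_{A'}$, the element $w_{A'}$ is terminal, and both inequalities are equalities. The first equality says that $B$ lies between $A'$ and $w^\e A'$. By induction, $w_{A'} \approx w_B$. \qed

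\begin{lem}\label{strong}
Suppose that $A$ lies between $B$ and $w^\e A$, where $\e=\pm 1$. Then $l(w_A) \le l(w_B)$. If equality holds, then $w_A \sim w_B$.
\end{lem}

Put $x=x_B\i x_A \in W$. Then $w_B=x w_A x\i$ and
$$l(x w_A^\e)=d(B, w^\e A)=d(B, A)+d(A, w^\e A)=l(x)+l(w_A).$$
Since $x w_A^\e=w_B^\e x$ has length at most $l(w_B)+l(x)$, we get $l(w_A) \le l(w_B)$. The display also shows that $x w_A$ (if $\e=1$) or $w_A x\i$ (if $\e=-1$) has length $l(x)+l(w_A)$. This gives the second assertion. \qed

\section{Limit chambers}

\subsection{}\label{eig} Let $L$ be the linear part of $w$. Since $L$ is orthogonal, $V=\ker(L-1) \oplus \operatorname{im}(L-1)$. So after moving the origin we may assume that
$$wv=Lv+\nu, \qquad L\nu=\nu.$$
Then $w\i v=L\i v-\nu$, and $wv+w\i v=(L+L\i)v$. The operator $L+L\i$ is symmetric, so
$$V=V_0 \oplus V_1 \oplus \cdots \oplus V_r,$$
where $L+L\i$ acts on $V_i$ by a scalar $c_i$ and $2=c_0>c_1>\cdots>c_r \ge -2$. Here $V_0=\ker(L-1)$, which is allowed to be zero. We write $v_i$ for the component of $v \in V$ in $V_i$.

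The averaging operator $Tv=\frac{1}{9}(2 w\i v+5v+2wv)$ acts on $V_i$ by the scalar $\mu_i=(5+2c_i)/9$, and
$$1=\mu_0>\mu_1>\cdots>\mu_r>0.$$

\subsection{}\label{level} Put $F_i=V_0+\cdots+V_i$. Each $V_j$ is $L$-stable and $\nu \in V_0$, so $wF_i=F_i$. The {\it level} of $H \in \fH$ is the least $i$ such that $F_i \not\subset H$. The set $\fH_i$ of hyperplanes of level $i$ is $w$-stable.

Let $H \in \fH_i$, and let $\a$ be an {\it equation} of $H$, that is, an affine function with zero set $H$. If $i>0$, then $\a$ is linear and vanishes on $F_{i-1}$. For every $i$ it follows that $V_i \not\subset H$, and that
\[\tag{$*$} \a(wz)+\a(w\i z)=c_i \, \a(z) \qquad \text{for all } z \in F_i.\]
Indeed, for $i>0$ both sides equal $c_i \a(z_i)$, while for $i=0$ we have $w^{\pm 1} z=z \pm \nu$.

The nonempty sets $H \cap F_i$ with $H \in \fH_i$ form a locally finite family of hyperplanes of $F_i$. We call them the {\it $i$-walls}, and we call the connected components of their complement in $F_i$ the {\it $i$-regions}. Both are permuted by $w$. Every $i$-region is stable under translation by $V_j$ for $j<i$, and so it meets $V_i$.

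\begin{lem}\label{limit}
For $0 \le i \le r$, let $D_i$ be an $i$-region. There is a unique chamber $A$ such that, for every $i$ and every $H \in \fH_i$, the sets $A$ and $D_i$ lie on the same side of $H$. If $v \in V$ and $v_i \in D_i$ for all $i$, then $T^n v \in A$ for all large $n$.
\end{lem}

Take any such $v$. The points $T^n v=\sum_j \mu_j^n v_j$ converge to $v_0$. By local finiteness, some ball around $v_0$ meets no hyperplane of level $0$. So for large $n$, the points $T^n v$ and $v_0$ lie on the same side of all these hyperplanes.

The hyperplanes of positive level pass through the origin, so there are finitely many of them. If $\a$ is an equation of one of level $i$, then $\mu_i^{-n} \a(T^n v)$ converges to $\a(v_i) \neq 0$. Hence, for large $n$, the point $T^n v$ lies strictly on the prescribed side of every $H \in \fH$. These sides determine a chamber. \qed

\subsection{}\label{def} We denote the chamber of Lemma \ref{limit} by $[D_0, \dots, D_r]$, and call the chambers of this form the {\it limit chambers} of $w$. Since $w$ preserves each $\fH_i$, we have
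$$w^{\pm 1} [D_0, \dots, D_r]=[w^{\pm 1} D_0, \dots, w^{\pm 1} D_r].$$

\begin{prop}\label{reach}
If $w_A$ is terminal, then $w_A \approx w_B$ for some limit chamber $B$.
\end{prop}

Define $R_{\pm} v=\frac{2}{3} v+\frac{1}{3} w^{\pm 1} v$. Then $T=R_- R_+$. As $T$ is invertible, so are the affine maps $R_\pm$. For $v \in A$, let $p_0, p_1, p_2, \dots$ be the sequence obtained from $p_0=v$ by applying $R_+$ and $R_-$ alternately. Thus $p_{2n}=T^n v$.

Each of the conditions $p_k \in H$ (for $k \ge 0$, $H \in \fH$) and $v_i \in H$ (for $H \in \fH_i$) confines $v$ to a proper affine subspace of $V$. Countably many such subspaces cannot cover the open set $A$. So we may choose $v$ satisfying none of these conditions.

Let $A_k$ be the chamber containing $p_k$. The point $p_{k+1}$ is on the segment from $p_k$ to $w^{\e} p_k$, where $\e=(-1)^k$. So $A_{k+1}$ lies between $A_k$ and $w^\e A_k$. Repeated use of Lemma \ref{shift} gives
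$$w_A=w_{A_0} \approx w_{A_1} \approx w_{A_2} \approx \cdots.$$
By Lemma \ref{limit}, $A_{2n}$ is a limit chamber for large $n$. \qed

\medskip

The next result does not assume that any element is terminal.

\begin{prop}\label{cross}
If $A$ and $B$ are limit chambers, then $w_A \sim w_B$.
\end{prop}

Any two $i$-regions are joined by a segment that crosses the $i$-walls one at a time. So it is enough to treat the case where $A=[D_0, \dots, D_r]$, and $B$ is obtained from $A$ by replacing one region $D_i$ by an adjacent region $D'_i$. Adjacent means that exactly one $i$-wall $P$ separates $D_i$ from $D'_i$, and that some point $z \in \overline{D_i} \cap \overline{D'_i}$ lies on $P$ and on no other $i$-wall. By the definition of limit chambers,
\[\tag{a} \fH(A, B)=\{H \in \fH_i;\ H \cap F_i=P\}.\]
We may assume that $w_A \neq w_B$. We claim that

(b) for some $\e=\pm 1$, the regions $D_i$ and $w^\e D_i$ lie on the same side of $P$.

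Choose $H \in \fH(A, B)$ and an equation $\a$ of $H$ that is positive on $D_i$. If (b) fails, then $\a$ is negative on both $w D_i$ and $w\i D_i$. Hence $\a(wz) \le 0$ and $\a(w\i z) \le 0$. By $(*)$, the sum of these two numbers is $c_i \a(z)=0$, so both vanish. Thus the $i$-wall $w\i P$ passes through $z$, and so it equals $P$.

Now $w$ is an isometry of $F_i$ that preserves $P$ and exchanges its two sides. Hence $\a \circ w^{\pm 1}=-\a$ on $F_i$, and $(*)$ gives $c_i=-2$. This forces $i=r$, so $F_i=V$ and $P=H$. By (a), $\fH(A, B)=\{H\}$, that is, $B=s_H A$. Since $wH=H$, the reflection $s_H$ commutes with $w$, and so $w_B=w_A$. This contradiction proves (b).

By (a), (b) and \S\ref{def}, no hyperplane in $\fH(A, B)$ separates $A$ from $w^\e A$. In other words, $A$ lies between $B$ and $w^\e A$. Lemma \ref{strong} gives $l(w_A) \le l(w_B)$. Exchanging the roles of $A$ and $B$ gives the opposite inequality. So the lengths are equal, and $w_A \sim w_B$ by Lemma \ref{strong} again. \qed

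\subsection{} As an example, let $W=S_3$ act on the plane and let $w=s_1$. Then $V_0$ is the mirror of $w$. This mirror has level $1$, and the other two lines of $\fH$ have level $0$. The limit chambers are the four chambers bordering on $V_0$. Changing $D_1$ leaves $w_A$ unchanged; this is the case $c_i=-2$ in the proof above. Changing $D_0$ exchanges $s_1$ and $s_2$, which are strongly conjugate but are not related by cyclic shifts.

\section{The main theorem}

\begin{thm}\label{main}
Let $\tW$ be as in \S\ref{setup}, and let $\co$ be a conjugacy class of $\tW$.

(1) Every $w \in \co$ satisfies $w \to w'$ for some $w' \in \co_{\min}$.

(2) If $w, w' \in \co_{\min}$, then $w \sim \t w' \t\i$ for some $\t \in \Om$. In particular, $w \tsim w'$.
\end{thm}

\begin{rmk}
By \S\ref{ex}, this contains \cite[Theorem 6.2]{He10}. Part (1) is stated there in a slightly weaker form, in which conjugations by $\Om$ are allowed as well as cyclic shifts.
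\end{rmk}

\subsection{Proof of Theorem \ref{main}} We first show that

(a) if two terminal elements $w, w'$ are conjugate under $W$, then $w \sim w'$.

Write $w=w_\D$ and $w'=w_A$. By Propositions \ref{reach} and \ref{cross}, there are limit chambers $B, B'$ of $w$ such that
$$w_\D \approx w_B \sim w_{B'} \approx w_A.$$
Now (a) follows from \S\ref{to}(1).

Next let $w \in \co$ be terminal and let $w' \in \co_{\min}$. Since $\tW=W \Om$, there is $\t \in \Om$ such that $w$ is conjugate under $W$ to $\t w' \t\i$. The latter element lies in $\co_{\min}$, so it is terminal. By (a), $w \sim \t w' \t\i$. In particular $l(w)=l(w')$, so $w \in \co_{\min}$.

This proves (1), because cyclic shifts lead from any element to a terminal one. It also proves (2), because the elements of $\co_{\min}$ are terminal, and conjugation by an element of length $0$ is an elementary strong conjugation. \qed

\section{Good elements}

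\subsection{} An element $y \in \tW$ is {\it good} (or {\it straight}) if $l(y^n)=n\, l(y)$ for all $n \ge 1$. In types A and C, the paper \cite{He10} reduces minimal length elements further to good elements, by means of explicit representatives. We do not reproduce those representatives. However, the uniform version of the reduction, due to He and Nie \cite[\S 2]{HN14}, can be read off from a limit chamber. For $J \subset S$, let $W_J$ be the subgroup generated by $J$.

\begin{prop}
Let $w \in \tW$. There are a subset $J \subset S$ with $W_J$ finite, an element $u \in W_J$ and a good element $y$ such that

(1) $w \to uy$, and $uy$ has minimal length in its conjugacy class;

(2) $y J y\i=J$, and $y$ is the shortest element of $W_J y$.
\end{prop}

By Theorem \ref{main} and Proposition \ref{reach}, we may assume that $w$ has minimal length and that $\D=[D_0, \dots, D_r]$ is a limit chamber of $w$. Choose $p \in D_0$. By Lemma \ref{limit}, $p \in \overline{\D}$. The hyperplanes of $\fH$ through $p$ are exactly those of positive level. The reflections in them generate the stabilizer of $p$ in $W$, which is the finite group $W_J$ with $J=\{s \in S;\ sp=p\}$; see \cite[Ch.~V, \S 3.3]{Bo}. In particular, $W_J$ fixes $V_0$ pointwise.

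Let $K$ be the chamber of $W_J$ that contains $\D$. Its walls are the mirrors of the elements of $J$. Since $w$ permutes the hyperplanes of positive level, $wK=uK$ for some $u \in W_J$. Put $y=u\i w$. Then $yK=K$, so $y J y\i=J$. Moreover all the chambers $y^k \D$ lie in $K$, so no hyperplane of positive level separates two of them. In particular $l(sy)>l(y)$ for all $s \in J$, which gives (2).

On $V_0$, both $w$ and $y$ act as the translation by $\nu$. So the closure of $y^k \D$ contains $p+k\nu=w^k p$, and this point lies on no hyperplane of level $0$. Thus $d(y^j \D, y^k \D)$ is the number of hyperplanes of level $0$ that separate $p+j\nu$ from $p+k\nu$. These numbers add up along the segment from $p$ to $p+n\nu$, and therefore
$$l(y^n)=\sum_{k=1}^n d(y^{k-1} \D, y^k \D)=n\, l(y).$$
Hence $y$ is good. \qed

\end{document}
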